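# Torus symmetry at the maximal drop of the first Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let compact RCD(K,N) spaces collapse with the largest possible drop of the first Betti number. With no further assumption, we show that away from a closed subset of codimension two in the limit they are bi-Hölder homeomorphic to RCD(K,N) spaces with an isometric torus action. Smooth four-dimensional examples show that codimension two is optimal. We also prove that the whole limit is Ahlfors regular and that the collapsing lattice virtually splits off the fundamental group.

## 1. Known and new results

Throughout we assume:

$(\ast)$ Compact RCD(K,N) spaces $X_i$, with $N\ge2$ and $\operatorname{diam}X_i\le D$, converge in the measured Gromov–Hausdorff (GH) sense to $(X,d,\mathfrak m)$ of rectifiable dimension $m$, and $b_1(X_i)-b_1(X)=N-m=:k\ge1$.

This is the largest possible drop [SZ]. We pass to subsequences freely. Let $f_i:X_i\to X$ be the approximations. Let $(Y,H)$ be the equivariant limit of the maximal abelian covers $(\hat X_i,H_i)$, so that $X=Y/H$. *Non-collapsed* means RCD(K,N) with measure $\mathcal H^N$.

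### Previous work

Extending work of Huang–Wang [HW] and Peng–Wang–Wang [PWW] on manifolds, Huang and Peng proved the following [HP, Theorem 1.2].

* **(HP1)** For large $i$ the measure of $X_i$ is a multiple of $\mathcal H^N$. The covers $\hat X_i$ do not collapse, and $Y$ is non-collapsed. Moreover $H=\mathbb R^k\times\mathbb Z^b\times C$, with $b=b_1(X)$ and $C$ finite abelian.
* **(HP2)** $\dim_{\mathcal H}X=m$. There are *local* Seifert fibrations near each point of an open dense subset of $X$. Its complement has codimension at least two *if the $X_i$ have no boundary*.
* **(HP3)** Suppose that *every point of $Y$ is regular* (condition (R)) and that *$X$ is a smooth closed Riemannian orbifold*. Then there is a global Seifert fibration. It is the orbit map of a continuous torus action and is a product on a $C$-cover.

More recently, J. Wang [W, Theorems B and C] constructed singular fibrations with infranil fibres over arbitrary compact limits, and local nilpotent structures. He needs no hypothesis on $b_1$, but assumes the local rewinding Reifenberg condition at every point. Under (R) this gives a singular fibration without smoothness of $X$. His hypothesis excludes boundary and bubbles, and these theorems do not assert a global torus action, a product structure or an invariant RCD metric.

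Of these results we use only (HP1).

### New results

Write $C_x\le C$ for the stabilizer of a point of $Y$ over $x$. A *Seifert fibration* is a map locally equivalent to $(\mathbb D\times\mathbb T^k)/C_x\to\mathbb D/C_x$. Here $\mathbb D$ is an $m$-disc or half-disc, and $C_x$ acts linearly and faithfully on $\mathbb D$ and freely by translations on $\mathbb T^k$.

**Theorem A.** Assume $(\ast)$ and fix $\alpha\in(0,1)$. There are a compact non-collapsed RCD(K,N) space $Z$, an isometric action of $A=\mathbb T^k\times C$ with $Z/A=X$, finite subgroups $A_i\le A$, regular $C$-covers $X_i'\to X_i$, and an open set $G\subset X$ with the following properties. Put $W=Z/\mathbb T^k$.

1. $X_i^*=Z/A_i$ is a non-collapsed RCD(K,N) space. The torus $\mathbb T_i=\mathbb T^k/(A_i\cap\mathbb T^k)$ acts on it isometrically, with orbit map $p_i:X_i^*\to X$.
2. $G$ contains the image of every point of $Y$ with a tangent cone $\mathbb R^N$ or $\mathbb R^N_+$, and $\dim_{\mathcal H}(X\setminus G)\le m-2$. If (R) holds or $m\le1$, then $G=X$.
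3. Let $U\Subset G$ be any open set. For large $i$ there are homeomorphisms $h_i:p_i^{-1}(U)\to E_i$ onto open sets $E_i\subset X_i$, with $h_i^{\pm1}$ uniformly $\alpha$-Hölder. The maps $\sigma_i=p_ih_i^{-1}$ satisfy $\sup d(\sigma_i,f_i)\to0$. For each $U'\Subset U$ we have $f_i^{-1}(U')\subset E_i$ for large $i$.
4. $U$ admits a smooth orbifold structure, with boundary only if the $X_i$ have boundary. The map $\sigma_i:E_i\to U$ is a Seifert fibration and the orbit map of an effective $\mathbb T_i$-action. On $X_i'$ it lifts to a product projection $W_U\times\mathbb T_i\to W_U$, where $W_U\subset W$ is the preimage of $U$. If the $X_i$ are closed Riemannian manifolds, the action is smooth.

If $G=X$, one can take $U=X$. Then $X_i\cong X_i^*$ and $X_i'\cong W\times\mathbb T^k$, and $X_i$ carries a torus-invariant RCD(K,N) metric with the *same* $K$. So Theorem A removes the smoothness assumption from (HP3), globalizes (HP2) without assuming (R), and removes the boundary assumption from the codimension bound.

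The next theorem also covers the points outside $G$.

**Theorem B.** Assume $(\ast)$.

1. $Z$ is equivariantly bi-Lipschitz to $W\times\mathbb T^k$. There is $c\ge1$ with $c^{-1}r^m\le\mathfrak m(B(x,r))\le cr^m$ for all $x\in X$ and $r\le1$. In particular $\mathfrak m$ is comparable to $\mathcal H^m$, and $0<\mathcal H^m(X)<\infty$.
2. Let $m\ge1$. Every tangent cone of $X$ at every point $x$ is a metric cone and, with the measure $\mathcal H^m$, an RCD(0,m) space. If its unit ball has volume $\omega_m\vartheta(x)$, then $Y$ has volume density $|C_x|\,\vartheta(x)$ over $x$.
3. For large $i$, $\pi_1(X_i')$ has a direct factor $\mathbb Z^k$ that is central in $\pi_1(X_i)$.

**Corollary.** There is $\varepsilon(N)>0$ such that, if $\vartheta>1-\varepsilon(N)$ on $X$, then $X_i$ is a principal $\mathbb T^k$-bundle over $X$ for large $i$.

This extends the conjecture of Zamora and Zhu [ZZ, Conjecture 2.9], proved in [HP], from smooth to singular bases. Theorem B(1) rests on a general fact.

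**Theorem C.** Let $\phi_t$ be a continuous one-parameter group of isometries of a non-collapsed RCD(K,N) space. Then $\sup_{t\ne0}d(\phi_ty,y)/|t|$ is a locally bounded function of $y$.

Finally, the set $X\setminus G$ is a real obstruction.

**Theorem D.** The manifold $(\mathbb T^2\times S^2)\#\mathbb{CP}^2$ carries smooth metrics with $\mathrm{Ric}\ge-o(1)$ that satisfy $(\ast)$ with $N=4$ and $m=k=2$. The limit is a two-sphere with one cone point.

This manifold has Euler characteristic $1$. So no finite cover is homotopy equivalent to a product with a circle, and every torus action on a finite cover has a fixed point. Thus neither "codimension two" nor "$m\le1$" in Theorem A can be improved, even for smooth $X_i$.

## 2. Quoted facts

We use Bishop–Gromov, Brunn–Minkowski, covering theory for RCD spaces, and equivariant GH convergence [FY] without comment. For a non-collapsed space $Z$, let $\Theta\le1$ be the volume density. Let $\partial Z$ be the closure of the set of points with a half-space tangent cone. Facts (F1)–(F4) concern non-collapsed spaces.

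**(F1)** [DG, MN, Gi]

* $\mathcal H^N$ is continuous, and $\Theta$ is lower semicontinuous, under GH convergence. In particular $\Theta\le1/2$ on $\partial Z$.
* If $|K|r^2$ is small and $B(z,r)$ has almost Euclidean volume, then every $B(z,s)$ with $s\le r/2$ is GH close to Euclidean at its own scale.
* Tangent cones are non-collapsed RCD(0,N) metric cones. Lines in them split off, with non-collapsed factors.
* Outside a set of dimension at most $N-2$, every point has a tangent cone $\mathbb R^N$ or $\mathbb R^N_+$. Almost every point is regular.
* Up to a null set, $Z$ is a countable union of compact sets bi-Lipschitz to subsets of $\mathbb R^N$.

**(F2)** [GS, So, GKMS] The isometry group is a Lie group, and a non-trivial isometry has a null fixed set. The quotient by a finite group of isometries, with the push-forward measure, is RCD(K,N). This measure is therefore $\mathcal H^N$ times the order of the group.

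**(F3)** [ZZ, Corollary 3.10] Along a convergent sequence with non-collapsed limit, groups of isometries whose displacements tend to $0$ locally uniformly are eventually trivial.

**(F4)** [BNS, Theorem 1.2 and §8] There is $c_N>0$ such that for every $\epsilon>0$ there is $\delta>0$ with the following property. Suppose $|K|r^2\le\delta$ and $B(z,r)$ is $\delta r$-close to the ball of radius $r$ about $0\in\mathbb R^N_+$. Then $\partial Z$ meets $B(z,\epsilon r)$. Moreover, for $x\in\partial Z\cap B(z,c_Nr)$ and $s\le c_Nr$, there is an $\epsilon s$-approximation from $B(x,s)$ to the half-ball of radius $s$. It carries $\partial Z\cap B(x,s)$ to within Hausdorff distance $\epsilon s$ of the flat face.

**(F5)** [Pe; see also BWW] For some $\nu>0$, the manifold $\mathbb{CP}^2\setminus D^4$ has a metric with $\mathrm{Ric}>0$ whose boundary is the unit round sphere and has principal curvatures greater than $\nu$.

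Suppose also that two metrics have $\mathrm{Ric}>0$ near isometric compact boundaries, and that the sum of the second fundamental forms is positive. Then the glued metric can be smoothed, keeping $\mathrm{Ric}>0$ there, by an arbitrarily $C^0$-small change in an arbitrarily thin collar.

## 3. Reduction to a compact group

Passing to finite non-collapsed covers follows [ZZ, HHWZ]. The doubling trick below is adapted from [HP].

Put $n=k+b$ and $\Lambda=\mathbb Z^k\times\mathbb Z^b\le H$. Let $\ell:H\to\mathbb R^k\times\mathbb Z^b\subset\mathbb R^n$ be the projection. Approximating a basis of $\Lambda=\mathbb Z^n$ gives homomorphisms $\lambda_i:\mathbb Z^n\to H_i$ with $\lambda_i(v)\to v$ for each $v$. Put $\Lambda_i=\lambda_i(\mathbb Z^n)$.

**Lemma 3.1.** For large $i$, $\Lambda_i$ has finite index, and there is a homomorphism $\ell_i:H_i\to\mathbb R^n$ with $\ell_i\lambda_i=\mathrm{id}$. If $h_i\to h$, then $\ell_i(h_i)\to\ell(h)$. In particular $\Lambda_i\to\Lambda$.

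*Proof.* Write $|h|$ for the displacement of the base point. Choose $R\ge3D$ so that every $h\in H$ has $|h-v|<R-1$ for some $v\in\Lambda$. The finite set $S_i=\{h\in H_i:|h|\le R\}$ generates $H_i$. By convergence, $S_i+S_i\subset S_i+\lambda_i(\Sigma)$ for large $i$, where $\Sigma=\{v\in\Lambda:|v|\le3R\}$ is finite.

Let $\varphi$ be a homomorphism from $H_i$ to a normed space. Doubling an element of $S_i$ that maximizes $\|\varphi\|$ gives
$$\max_{S_i}\|\varphi\|\le\max_\Sigma\|\varphi\circ\lambda_i\|.\tag{3.1}$$
So a real homomorphism vanishing on $\Lambda_i$ is zero, and $\Lambda_i$ has finite index. Since $H_i$ has rank $n$, the map $\lambda_i$ is injective and $\ell_i$ exists. By (3.1), $\ell_i$ is bounded on $S_i$ uniformly in $i$.

Let $h_i\to h$ and $q\in\mathbb N$, and choose $v$ with $|qh-v|<R-1$. Then $qh_i-\lambda_i(v)\in S_i$ for large $i$. So $q\ell_i(h_i)-v$ and $q\ell(h)-v$ are bounded independently of $q$. Divide by $q$ and let $q\to\infty$.

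Finally, if $\lambda_i(v_i)$ converges, then $v_i=\ell_i\lambda_i(v_i)$ converges, so it is eventually constant. ∎

Put
$$Z_i=\hat X_i/\Lambda_i,\quad Z=Y/\Lambda,\quad A_i=H_i/\Lambda_i,\quad A=H/\Lambda=\mathbb T^k\times C.$$
Stabilizers in $H$ are compact, hence lie in $C$. So $Y\to Z$ is a covering and $Z$ is compact and non-collapsed. The group $A$ acts effectively with stabilizers $C_x$, and $\mathbb T^k$ acts freely. The group $A_i$ acts freely on $Z_i$ with quotient $X_i$.

We have $(Z_i,A_i)\to(Z,A)$. We identify $Z/A$ with $X$ so that the approximations $\tilde f_i:Z_i\to Z$ induce $f_i$ up to $o(1)$. By volume convergence, $\mathfrak m$ is a multiple of the push-forward of $\mathcal H^N$.

Let $\ell_i^0$ and $\ell^0$ be the $\mathbb R^k$-components of $\ell_i$ and $\ell$. The group approximations $A_i\to A$ are almost multiplicative, so their $C$-components $\chi_i$ are homomorphisms for large $i$. Define
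$$\iota_i=(\ell_i^0\bmod\mathbb Z^k,\ \chi_i):A_i\to A.$$
By Lemma 3.1, $a_i\to a$ implies $\iota_i(a_i)\to a$. Hence the image of $\iota_i$ becomes dense, and its kernel is trivial by (F3). We regard $A_i$ as a subgroup of $A$. Then
$$\sup_{a\in A_i,\ z\in Z_i}d\big(\tilde f_i(az),a\tilde f_i(z)\big)\to0.\tag{3.2}$$
Put $A_i^0=A_i\cap\mathbb T^k$ and $X_i'=Z_i/A_i^0$. By density, $A_i/A_i^0=C$ for large $i$.

**Lemma 3.2.** There is a Lipschitz homeomorphism $(q,u):Z\to W\times\mathbb T^k$, with $q$ the quotient map, under which $A$ acts by $(t,c)(w,s)=(cw,s+t)$.

*Proof.* Take a compactly supported Lipschitz function $\beta\ge0$ on $Y$ that is positive somewhere on each $H$-orbit. Put
$$u(y)=\int_H\beta(h^{-1}y)\,\ell^0(h)\,dh\Big/\int_H\beta(h^{-1}y)\,dh.$$
This map is locally Lipschitz and satisfies $u(hy)=u(y)+\ell^0(h)$. It descends to $Z\to\mathbb T^k$, and $(q,u)$ is a continuous bijection of compact spaces. ∎

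## 4. Proofs of Theorems C and B

### Proof of Theorem C

The idea is a metric form of Clairaut's relation. Put $v(y)=\sup_{t>0}d(\phi_ty,y)/t$. This function is lower semicontinuous. By subadditivity it equals $\lim_{t\downarrow0}d(\phi_ty,y)/t$.

*Step 1: $v<\infty$ almost everywhere.* Let $E$ be a compact set as in (F1). Extend its chart to a bounded Lipschitz map $u$ into $\mathbb R^N$. With mollifiers $\chi_\epsilon$, put $u_\epsilon=\int\chi_\epsilon(t)\,u\circ\phi_t\,dt$. These maps are equi-Lipschitz, converge to $u$ uniformly on $E$, and satisfy
$$|u_\epsilon(\phi_ty)-u_\epsilon(y)|\le c_\epsilon|t|.\tag{4.1}$$

The maps $(u_\epsilon-u)\circ(u|_E)^{-1}$ extend to equi-Lipschitz maps on $\mathbb R^N$ that tend uniformly to $0$. Their differentials tend weakly to $0$ in $L^2(u(E))$. By Mazur's lemma, a sequence of finite convex combinations of these differentials tends to $0$ almost everywhere. So for almost every $y\in E$ there are a finite convex combination $\tilde u$ of the $u_\epsilon$ and $c>0$ with
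$$|\tilde u(y')-\tilde u(y)|\ge c\,d(y',y)\quad\text{for }y'\in E\text{ near }y.$$
If $y$ is a density point of $E$, doubling gives $d(y',E)=o(d(y',y))$. The inequality then holds, with $c/2$, for all $y'$ near $y$. Taking $y'=\phi_ty$ and using (4.1) gives $v(y)<\infty$.

*Step 2: a uniform bound.* Fix a ball $B$ of radius $R$. Choose $M$ so that the compact set $E=\bar B\cap\{v\le M\}$ has positive measure. Let $z\in B$ be regular, with $0<v(z)<\infty$.

For $r\in(0,1)$ let $E_r$ be the set of points at parameter $r$ on geodesics, parametrized by $[0,1]$, from $z$ to $E$. Brunn–Minkowski gives
$$\mathcal H^N(E_r)\ge c(K,N,R)\,r^N\mathcal H^N(E).$$
If $p$ lies on a geodesic from $z$ to $y\in E$, then
$$d(\phi_tz,p)\ge d(z,\phi_{-t}y)-d(p,y)\ge d(z,p)-M|t|.$$

Rescale by $r^{-1}$ and let $r\to0$ along a subsequence. The space converges to $\mathbb R^N$, and $E_r$ converges to a compact set $E_0\subset\bar B(0,2R)$. Since $d(\phi_{rt}z,\phi_{rt'}z)/r\to v(z)|t-t'|$, the curves $t\mapsto\phi_{rt}z$ converge to $t\mapsto t\,v(z)e$ for a unit vector $e$.

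Hence $|p-t\,v(z)e|\ge|p|-M|t|$ for all $p\in E_0$ and all $t$. Differentiating at $t=0$ gives $|\langle p,e\rangle|\le2RM/v(z)$, so $E_0$ lies in a slab. By volume convergence,
$$c(K,N,R)\,\mathcal H^N(E)\le\mathcal L^N(E_0)\le c'(N,R)\,M/v(z).$$
This bounds $v$ uniformly on a dense subset of $B$, and hence on $B$ by lower semicontinuity. ∎

Theorem C determines the blow-ups of any isometric action. Splittings of equivariant tangent cones into translations and isotropy also appear in [HP, §4] and [W, §§5–6].

**Proposition 4.1.** Let $\mathsf H$ be a closed group of isometries of a non-collapsed space $Y$. Let $y\in Y$ and $l=\dim\mathsf H/\mathsf H_y$. Every equivariant blow-up at $y$ has the form $(\mathbb R^l\times\mathcal C,\ \mathbb R^l\rtimes\mathsf K)$. Here $\mathcal C$ is a metric cone, $\mathbb R^l$ acts by translations, and $\mathsf K$ is the limit of $\mathsf H_y$. In particular, every tangent cone of $Y/\mathsf H$ is a metric cone $\mathcal C/\mathsf K$.

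*Proof.* Split the Lie algebra as $\mathfrak h=\mathfrak h_y\oplus\mathfrak p$. We have three facts.

* (a) $d(\exp(\xi)z,z)\le c_1|\xi|$ for small $\xi\in\mathfrak h$ and $z\in B(y,1)$. This follows from Theorem C and coordinates of the second kind.
* (b) $d(\exp(\xi)y,y)\ge c_2|\xi|$ for small $\xi\in\mathfrak p$. This holds on a small annulus by compactness, and inside it by subadditivity along one-parameter groups.
* (c) By properness, an element that moves $y$ little has the form $\exp(\xi)h$, with $\xi\in\mathfrak p$ small and $h\in\mathsf H_y$.

Blow up along $r_j\to0$, with limit cone $Y_\infty$. By (a) and Arzelà–Ascoli, along a subsequence $\tau(\xi)=\lim\exp(r_j\xi)$ exists for all $\xi\in\mathfrak p$, and it moves *every* point of $Y_\infty$ by at most $c_1|\xi|$. The map $\tau$ is additive by (a) and the identity $\exp(r\xi)\exp(r\xi')=\exp(r\xi+r\xi')\exp(O(r^2))$. It is injective by (b).

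Write $Y_\infty=\mathbb R^d\times\mathcal C_0$, where the cone $\mathcal C_0$ contains no line. Isometries respect this product. An isometry of $\mathcal C_0$ fixes the vertex, since a second vertex would produce a line, and so it commutes with dilations. An isometry of bounded displacement is therefore a translation of $\mathbb R^d$.

Thus $\tau(\mathfrak p)$ is an $l$-dimensional group of translations. By (b) and (c), the limit group is $\tau(\mathfrak p)\mathsf K$. Since $\mathsf K$ fixes the vertex, $\tau(\mathfrak p)$ consists of exactly the elements of bounded displacement, and so is normal. ∎

### Proof of Theorem B

(1) By Theorem C, $d(tz,z)\le c|t|$ for $t\in\mathbb T^k$ and $z\in Z$. Given $z,z'$, choose $t$ with $d(z,tz')=d(qz,qz')$. Then
$$|t|\le d(uz,uz')+\operatorname{Lip}(u)\,d(qz,qz'),\qquad d(z,z')\le d(qz,qz')+c|t|.$$
So the map of Lemma 3.2 is bi-Lipschitz.

Consequently a maximal $r$-separated subset of a $\mathbb T^k$-orbit has cardinality comparable to $r^{-k}$. Balls of radius $r$ in $Z$ have volume comparable to $r^N$. So the $r$-tube about an orbit has volume comparable to $r^m$. The preimage of $B(x,r)$ is a union of at most $|C|$ such tubes.

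(2) Apply Proposition 4.1 to $(Z,A)$. Here $l=k$, and $\mathcal C$ is a non-collapsed RCD(0,m) cone whose volume ratio is the density of $Z$, hence of $Y$, over $x$.

The group $\mathsf K$ is a homomorphic image of $C_x$, and is isomorphic to it by (F3). It commutes with the translations and fixes the vertex. So it acts trivially on $\mathbb R^k$ and effectively on $\mathcal C$. Now apply (F2).

(3) Put $\mathcal N_i=\pi_1(Z_i)\lhd\pi_1(X_i)$; the quotient $A_i$ is abelian. Let the universal covers converge to a non-collapsed space $\tilde Y$, with $\mathcal N_i\to\mathcal N$, so that $\tilde Y/\mathcal N=Z$.

Dirichlet domains for $\mathcal N_i$ have bounded diameter and volume bounded below. So, as in [An], the number of elements of $\mathcal N_i$ moving the base point by at most $R$ is bounded in terms of $R$. In particular $\mathcal N$ is countable. Moreover:

$(\dagger)$ If $n_i\in\mathcal N_i$ converge to the identity, then $n_i=1$ for large $i$.

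Indeed, the count bounds the order of $n_i$, and then (F3) applies to $\langle n_i\rangle$.

The map $\ell_i^0$ sends $\pi_1(X_i')$ onto the lattice $\Gamma_i\subset\mathbb R^k$ that is the preimage of $A_i^0$. Let $v_i\in\Gamma_i$ tend to $0$. Lift the class of $v_i$ in $A_i^0$ to $g_i\in\pi_1(X_i')$ of bounded displacement.

A subsequential limit $g$ acts trivially on $Z$. So the fixed sets of the countably many isometries $n^{-1}g$, $n\in\mathcal N$, cover $\tilde Y$. By (F2), $g\in\mathcal N$. After changing the lifts we may therefore assume that $g_i$ converges to the identity.

Then $\ell_i^0(g_i)\to0$, so $\ell_i^0(g_i)=v_i$ for large $i$. The commutators of $g_i$ with the generators of $\pi_1(X_i)$ of displacement at most $3D$ lie in $\mathcal N_i$ and converge to the identity. By $(\dagger)$, $g_i$ is central for large $i$.

Arguing by contradiction, we obtain $\rho>0$ such that, for large $i$, every $v\in\Gamma_i$ with $|v|<\rho$ has a central lift in $\pi_1(X_i')$. These $v$ generate $\Gamma_i$, because $\Gamma_i$ becomes dense. So $\pi_1(X_i')\to\Gamma_i\cong\mathbb Z^k$ has a central section. ∎

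## 5. An equivariant Reifenberg theorem

A ball $B(x,s)$ in a metric space is *$\delta$-Euclidean* if it has a map to $\mathbb R^N$, sending $x$ to $0$, with distortion at most $\delta s$ and image $\delta s$-dense in $B(0,s)$.

**Theorem 5.1.** For $N$ and $\alpha\in(0,1)$ there is $\delta>0$ with the following property. Let a compact Lie group $A$ act isometrically on a compact metric space $Z$. Let finite subgroups $A_i\le A$ act isometrically on compact metric spaces $Z_i$, and let $\tilde f_i:Z_i\to Z$ be $o(1)$-approximations satisfying (3.2).

Let $U\Subset V\subset Z$ be invariant open sets, and let $r_0>0$. Suppose all balls of radius at most $r_0$ centred in $V$ or in $\tilde f_i^{-1}(V)$ are $\delta$-Euclidean. Then:

* (a) $U$ has the structure of a smooth $N$-manifold on which $A$ acts smoothly.
* (b) For large $i$ there are $A_i$-equivariant open embeddings $h_i:U\to Z_i$, with $h_i^{\pm1}$ uniformly $\alpha$-Hölder and $\tilde f_ih_i\to\mathrm{id}$ uniformly. For each $U'\Subset U$, eventually $\tilde f_i^{-1}(U')\subset h_i(U)$.
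* (c) If the $Z_i$ are closed Riemannian manifolds, the action of $A$ transported to $h_i(U)$ is smooth.

We follow the scale-by-scale scheme of Cheeger–Colding [CC, Appendix 1]. We build the approximating manifolds in Hilbert spaces, where one can average over $A$. They are defined as zero sets, an idea from [FMN].

Below, $\Psi$ denotes a quantity that tends to $0$ with $\eta$ when $N$ and $R$ are fixed. It never depends on the group or on the Hilbert space.

### Models

Let $Q\subset Z$ be invariant. Let $A$ act orthogonally and strongly continuously on a Hilbert space $\mathbb H$. For a map $\Phi:Z\to\mathbb H$, not necessarily continuous, put $\mathcal B_x(r)=B_{\mathbb H}(\Phi x,r)$. We call $\Phi$ an *$\eta$-realization over $Q$* if the following hold for all $x\in Q$.

* **(M1)** $|\Phi(ay)-a\Phi y|\le\eta$ for all $a\in A$ and $y\in Z$.
* **(M2)** $\Phi$ has distortion at most $\eta$ on $B(x,1/\eta)$, and $|\Phi y-\Phi x|\ge\min\{d(x,y),1/\eta\}-\eta$ for all $y\in Z$.
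* **(M3)** There is an affine $N$-plane $L_x\ni\Phi x$ such that $\Phi(B(x,1/\eta))$ is within Hausdorff distance $\eta$ of $L_x\cap\mathcal B_x(1/\eta)$.

An *$\eta$-model* is a realization together with an invariant smooth $N$-dimensional submanifold $M\subset\mathbb H$ such that:

* **(M4)** In $\mathcal B_x(1/\eta)$, $M$ coincides with the graph of a map $L_x\cap\mathcal B_x(1/\eta)\to L_x^\perp$ of $C^2$-norm at most $\eta$.

*At scale $s$* means that both metrics are first divided by $s$. Let $\pi_x$ be the orthogonal projection onto $L_x$.

**Lemma 5.2 (patching).** Fix $R\ge1$ and let $\eta$ be small. Let $\Phi$ be an $\eta$-realization over $Q$ at scale $1$, and let $\Phi':Z\to\mathbb H'$ be one at scale $1$ or $1/2$. Then there are affine isometries $I_x:L_x\to L_x'$ with $I_x\Phi x=\Phi'x$, and a smooth equivariant map $T$ from $\mathcal O=A\cdot\bigcup_{x\in Q}\mathcal B_x(R)$ to $\mathbb H'$, such that
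$$\|T-I_x\pi_x\|_{C^3(\mathcal B_x(R))}\le\Psi\qquad(x\in Q).$$
If $\Phi'=\Phi$, one can take $I_x=\mathrm{id}$.

*Proof.* Both $\pi_x\Phi$ and $\pi_x'\Phi'$ are $\Psi$-approximations from $B(x,20R)$ to Euclidean balls. So there is $I_x$ such that $T_x=I_x\pi_x$ satisfies $|T_x\Phi-\Phi'|\le\Psi$ on $B(x,20R)$.

Let $x,y\in Q$ and $a\in A$ satisfy $d(ax,y)\le10R$. The set $\Phi(B(y,R))$ is $\Psi$-close to a disc of radius $R$ in $L_y$, and lies within $\Psi$ of $aL_x$. Hence $a\pi_xa^{-1}$ and $\pi_y$ are $\Psi$-close on $\mathcal B_y(20R)$.

The affine maps $aT_xa^{-1}$ and $T_y$ factor through these two projections. Both send $\Phi z$ to within $\Psi$ of $\Phi'z$ for $z\in B(y,R)$. Therefore
$$\|aT_xa^{-1}-T_y\|_{C^3(\mathcal B_y(20R))}\le\Psi.\tag{5.1}$$

Take a maximal $R$-separated set $\{x_j\}\subset Q$. Let $\chi_j$ be translates of one smooth radial cutoff, equal to $1$ on $\mathcal B_{x_j}(4R)$ and supported in $\mathcal B_{x_j}(5R)$. On $\mathcal B_x(2R)$ some $\chi_j$ equals $1$. Only indices with $d(x,x_j)\le8R$ contribute there, and their number is bounded in terms of $N$.

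By (5.1), $T^0=\sum\chi_jT_{x_j}/\sum\chi_j$ is $\Psi$-close to $T_x$ in $C^3(\mathcal B_x(2R))$. Its derivatives of every order are bounded. Put
$$T=\int_Aa^{-1}T^0a\,da.$$
Since $a\mathcal B_x(R)\subset\mathcal B_{ax}(2R)$, this is defined, smooth and equivariant on $\mathcal O$, and (5.1) gives the estimate. ∎

**Lemma 5.3 (existence).** For each $\eta$ there are $R_0$ and $\delta$, depending only on $N$ and $\eta$, with the following property. If $B(x,R_0)$ is $\delta$-Euclidean for all $x\in Q$, then there is an $\eta$-model over $Q$.

*Proof.* Let $1\ll\lambda\ll\rho$ and $R_0=20\rho$. Translates of a Gaussian give a map $\gamma:\mathbb R^N\to L^2(\mathbb R^N)$ with
$$\langle\gamma u,\gamma v\rangle=\lambda^2e^{-|u-v|^2/2\lambda^2}.$$
Take a maximal $\rho$-separated set $\{x_j\}\subset Q$ and Borel approximations $e_j:B(x_j,R_0)\to\mathbb R^N$. Put
$$b_j=(3-d(\cdot,x_j)/\rho)_+,\qquad\theta=b/\max\{1,|b|_{\ell^2}\},\qquad\Phi^0=(\theta_j\,\gamma\circ e_j)_j.$$

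Let $x\in Q$. On $B(x,\rho)$ we have $|\theta|=1$, and boundedly many $b_j$ are non-zero, so $\theta$ is $O(1/\rho)$-Lipschitz. Hence, for $y,z\in B(x,\rho)$,
$$|\Phi^0y-\Phi^0z|^2=2\lambda^2\big(1-e^{-d(y,z)^2/2\lambda^2}\big)+O(\lambda^4\rho^{-2}+\lambda\rho\delta).$$
For $y\notin B(x,\rho)$ we have $\langle\Phi^0x,\Phi^0y\rangle\le\lambda^2e^{-\rho^2/2\lambda^2}+O(\lambda\rho\delta)$, and so $|\Phi^0y-\Phi^0x|^2\ge\lambda^2/2$.

Define $\Phi y$ to be the $L^2$ function $a\mapsto\Phi^0(a^{-1}y)$ on $A$, with normalized Haar measure. The map $\Phi$ is equivariant for the left regular representation. Both estimates persist, because $Q$ is invariant. Choosing $\lambda$, then $\rho$, then $\delta$ gives (M2) with any prescribed accuracy.

For (M3), translate $\Phi x$ to $0$ and let $e$ be the approximation at $x$. By polarization, $\langle\Phi y,\Phi z\rangle-\langle ey,ez\rangle$ is as small as we like on any prescribed ball. Choose $y_1,\dots,y_N$ with $ey_l$ near the standard basis. Then the $\Phi y_l$ are almost orthonormal and $|\Phi y-\sum_le^l(y)\Phi y_l|$ is small. Thus $\Phi$ is an $\eta'$-realization, with $\eta'$ as small as we like.

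Apply Lemma 5.2 with $\Phi'=\Phi$ and $R=3/\eta$. On $\mathcal B_x(R)$ the operator field $DT^*DT$ is $C^2$-close, in operator norm, to the orthogonal projection $P_x=D\pi_x$. Let $\Pi(v)$ be its spectral projection for $[0,1/2]$. By the Cauchy integral formula, $\Pi$ is smooth, equivariant and $C^2$-close to $P_x^\perp$. Define the invariant set
$$M=\{v\in\mathcal O:\Pi(v)(v-Tv)=0\}.$$
The map $P_x^\perp$ is injective on the range of $\Pi(v)$. So in $\mathcal B_x(R)$ the set $M$ is the zero set of $P_x^\perp\Pi(v)(v-Tv)$, which is $C^2$-close to $v-\pi_xv$. For small $\eta'$, the contraction principle and the implicit function theorem show that $M$ is a smooth submanifold satisfying (M4). ∎

### Parametrization by a model

**Lemma 5.4.** For $\kappa\in(0,1)$ there are $\eta,R_0,\delta$, depending only on $N$ and $\kappa$, with the following property. Let $O\subset Z$ be open and invariant, and let $Q\supset B(O,10s)$ be invariant. Suppose all balls of radius at most $R_0s$ centred in $Q$ are $\delta$-Euclidean.

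Let $(\Phi,M)$ be *any* $\eta$-model over $Q$ at scale $s$. Then there is an equivariant open embedding $F:O\to M$ such that:

* $|F-\Phi|\le s/10$;
* $F(O)\supset M\cap\mathcal B_x(s)$ whenever $B(x,2s)\subset O$;
* if $t=|Fx-Fy|/s\le1$, then
$$\tfrac12(t/4)^{1/(1-\kappa)}\le d(x,y)/s\le5\,t^{1/(1+\kappa)}.\tag{5.2}$$

If $Z$ is a closed Riemannian manifold and $A$ is finite, $F$ can be taken to be a diffeomorphism onto its image.

*Proof.* Put $s_j=2^{-j}s$ and $(\Phi_0,M_0)=(\Phi,M)$. Lemma 5.3 gives $\eta$-models $(\Phi_j,M_j)$ at the scales $s_j$, $j\ge1$. Write $D_x^j(r)=M_j\cap B(\Phi_jx,rs_j)$.

By (M4), the nearest-point projection onto $M_{j+1}$ is well defined, smooth and $C^1$-close to the affine projection on $B(\Phi_{j+1}x,100s_{j+1})$. It is equivariant. Let $g_j$ be the map of Lemma 5.2 for $\Phi_j,\Phi_{j+1}$ and $R=10$, followed by this projection.

Then $g_j$ is equivariant. In graph coordinates, at scale $s_j$, it is $\Psi$-close in $C^1$ to the isometry $I_x$. So for $x\in Q$:

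* (i) $g_j$ is a $(1+\Psi)$-bi-Lipschitz diffeomorphism from $D_x^j(5)$ onto an open subset of $M_{j+1}$;
* (ii) $|g_jp-\Phi_{j+1}x|\le|p-\Phi_jx|+\Psi s_j$ on $D_x^j(5)$;
* (iii) $g_j(D_x^j(1))\supset D_x^{j+1}(1)$.

*The limit map.* Let $p\in\mathcal D=A\cdot\bigcup_{x\in O}D_x^0(2)$. Put $p_0=p$ and $p_{j+1}=g_jp_j$. By (M3) and (M4) there is $y_0\in B(O,3s)$ with $|p_0-\Phi_0y_0|\le3\eta s_0$.

Suppose $y_j\in Q$ and $|p_j-\Phi_jy_j|\le3\eta s_j$. Then $p_{j+1}$ is defined. By (ii) and (M2)–(M4), there is $y_{j+1}$ with $|p_{j+1}-\Phi_{j+1}y_{j+1}|\le3\eta s_{j+1}$ and $d(y_j,y_{j+1})\le\Psi s_j$.

So the $y_j$ stay in $B(O,4s)$ and converge to a point $Jp$ with
$$|p_j-\Phi_j(Jp)|\le\Psi s_j\quad\text{for all }j.\tag{5.3}$$
Since $(ap)_j=ap_j$, properties (M1) and (M2) give $d(J(ap),aJp)\le\Psi s_j$ for all $j$. So $J$ is equivariant.

*Hölder bounds.* Let $p\ne q$, put $t_j=|p_j-q_j|/s_j$, and suppose $t_0\le1$. By (i), for small $\eta$ we have $2^{1-\kappa}\le t_{j+1}/t_j\le2^{1+\kappa}$ as long as $t_j\le1$. Let $n$ be the first index with $t_n>1$. Then $t_n\le4$, so
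$$(t_0/4)^{1/(1-\kappa)}\le2^{-n}\le t_0^{1/(1+\kappa)}.$$
By (5.3) and (M2), $s_n/2\le d(Jp,Jq)\le5s_n$. These are the bounds (5.2). If $t_0>1$, then $Jp\ne Jq$ by (5.3). So $J$ is continuous and injective.

*The image.* Let $x\in O$. By (iii), for each $n$ there is $p^{(n)}\in D_x^0(1)$ whose $n$-th iterate lies in $D_x^n(1)$. Then $d(Jp^{(n)},x)\le2s_n$. The closure of $D_x^0(1)$ is a compact subset of $\mathcal D$, so $x\in J(\mathcal D)$.

Put $F=J^{-1}|_O$. Its image $J^{-1}(O)$ is open. The first two properties follow from (5.3) with $j=0$ and (M2). Continuity of $F$ then follows from (5.2).

*The smooth case.* Let $e$ be a Nash embedding of $Z$. Then $\Phi_\infty=|A|^{-1/2}(e\circ a^{-1})_{a\in A}$ is an equivariant isometric embedding. Together with its image, it is an $\eta$-model at all small scales. Use it, with $g_j=\mathrm{id}$, for all $j\ge j_0$. Then $J=\Phi_\infty^{-1}g_{j_0-1}\cdots g_0$ is a local diffeomorphism. ∎

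### Proof of Theorem 5.1

Choose $\kappa$ with $(1-\kappa)/(1+\kappa)=\alpha$, and take $\eta$ from Lemma 5.4. Let $\delta$ be small enough for that lemma, and for Lemma 5.3 with accuracy $\eta/100$.

Fix a small $s\le1$ with $B(U,20s)\subset V$. Take an $\eta/100$-model $(\Phi,M)$ of $(Z,A)$ over $V$ at scale $s$. Lemma 5.4 gives an $A$-equivariant open embedding $F:U\to M$. A continuous action of a Lie group by diffeomorphisms is smooth, so (a) follows.

Put
$$O_i=A_i\cdot B\big(\tilde f_i^{-1}B(U,s),3s\big),\qquad Q_i=A_i\cdot\tilde f_i^{-1}B(U,18s).$$
For large $i$ we have $B(O_i,10s)\subset Q_i\subset\tilde f_i^{-1}(V)$. Moreover $(\Phi\tilde f_i,M)$ is an $\eta$-model of $(Z_i,A_i)$ over $Q_i$, with the same manifold $M$. Lemma 5.4 gives $A_i$-equivariant open embeddings $F_i:O_i\to M$.

For $x\in U$ choose $z$ with $d(\tilde f_iz,x)=o(1)$. Then $B(z,2s)\subset O_i$ and $|Fx-\Phi\tilde f_iz|<s$, so $Fx\in F_i(O_i)$. Thus $h_i=F_i^{-1}F$ is an $A_i$-equivariant open embedding, with $d(\tilde f_ih_ix,x)\le s/4$. In the same way, $z\in h_i(U)$ whenever $B(\tilde f_iz,2s)\subset U$.

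Put $d=d(x,y)$ and $d'=d(h_ix,h_iy)$.

* If $|Fx-Fy|\le s$, then (5.2) for $F$ and $F_i$ gives $d'/s\le c(d/s)^\alpha$ and $d/s\le c(d'/s)^\alpha$, with $c=c(\alpha)$.
* Otherwise $d,d'\ge s/2$ and $|d-d'|\le s$, so $1/3\le d'/d\le3$.

The resulting Hölder constants do not depend on $s$ or $i$. Letting $s=s(i)\to0$ slowly proves (b). In case (c), $F_i$ is a diffeomorphism onto its image, and it conjugates the transported action to the smooth action on $F(U)$. ∎

## 6. Proof of Theorem A

Call a ball $B(z,r)$ in a non-collapsed space *$\delta$-flat* if $|K|r^2<\delta$ and its pointed GH distance from the $r$-ball about $0$ in $\mathbb R^N$ or $\mathbb R^N_+$ is less than $\delta r$.

As in [BNS], we treat the boundary by doubling. The double of $Z$ along a closed set $B$ consists of two copies of $Z$ glued along $B$. The distance between points $x,y$ in different copies is $\inf_{b\in B}(d(x,b)+d(b,y))$. If $B=\emptyset$ we do not double. We do not need the double to be an RCD space.

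**Lemma 6.1.** There is $c=c(N)>0$ such that, for every $\epsilon>0$, the following holds when $\delta$ is small. Let $B(z,r)$ be a $2\delta$-flat ball in a non-collapsed space $Z$, and let $x\in B(z,cr)$ and $s\le cr$. Then the $s$-ball about either copy of $x$, in the double along $\partial Z$, is $\epsilon$-Euclidean. If $x\notin\partial Z$, then $\Theta(x)>3/4$.

*Proof.* For the model $\mathbb R^N$ this follows from (F1) and Bishop–Gromov, which also show that $\partial Z$ misses $B(z,r/2)$.

For the model $\mathbb R^N_+$, apply (F4) with accuracy $\epsilon_1\ll\epsilon$. It shows that balls of the double of radius at most $c_Nr/4$, centred on $\partial Z\cap B(z,c_Nr)$, are $O(\epsilon_1)$-Euclidean.

Take $c\le c_N/100$. Let $x'$ be a boundary point nearest to $x$, and put $t=d(x,x')\le2cr$. If $s\ge\sqrt{\epsilon_1}\,t$, the inclusion $B(x,s)\subset B(x',s+t)$ shows that $B(x,s)$ is $O(\sqrt{\epsilon_1})$-Euclidean.

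If $t>0$, the ball of radius $\sqrt{\epsilon_1}\,t$ is a ball of $Z$. So (F1) handles all smaller radii and gives the density bound. ∎

Let $\epsilon$ be the constant of Theorem 5.1, and take $\delta$ from Lemma 6.1. Return to $(Z_i,A_i)\to(Z,A)$ from Section 3. Let $\Omega\subset Z$ be the set of centres of $\delta$-flat balls. It is open and $A$-invariant. Define $G=\Omega/A$.

**Part 1** follows from (F2) and $A=\mathbb T^kA_i$.

**Part 2.** The set $\Omega$ contains every point with a tangent cone $\mathbb R^N$ or $\mathbb R^N_+$. So $\dim_{\mathcal H}(Z\setminus\Omega)\le N-2$.

By Theorem B(1), $Z\setminus\Omega$ is bi-Lipschitz to $S\times\mathbb T^k$, where $S\subset W$ is the preimage of $X\setminus G$. If $S\ne\emptyset$, the product inequality for Hausdorff dimension gives $\dim_{\mathcal H}S+k\le N-2$. This proves the bound, and shows that $S=\emptyset$ if $m\le1$.

**Part 3.** Along a subsequence, $\partial Z_i$ converges in the Hausdorff sense to a closed $A$-invariant set $B$, possibly empty. We claim that
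$$B\cap\Omega=\partial Z\cap\Omega.$$
If $z\in\Omega\setminus\partial Z$, then $\Theta(z)>3/4$, so $z\notin B$ by (F1). If $z\in\Omega\cap\partial Z$, then by (F4) all small balls about $z$ are close to half-balls. For each fixed radius the same holds at points $z_i\to z$ for large $i$. By (F4) again, with $\delta$ small, these balls meet $\partial Z_i$. So $z\in B$.

The doubles of $Z_i$ along $\partial Z_i$ converge to the double of $Z$ along $B$. Condition (3.2) holds for $A_i\times\mathbb Z_2\le A\times\mathbb Z_2$, where $\mathbb Z_2$ exchanges the copies. If $B=\emptyset$, omit the factor $\mathbb Z_2$.

Let $\tilde U\subset Z$ be the preimage of $U$, and choose an invariant open set $V$ with $\tilde U\Subset V\Subset\Omega$. Cover $\bar V$ by finitely many balls $B(z,cr/2)$ with $B(z,r)$ $\delta$-flat. The corresponding $r$-balls of $Z_i$ are $2\delta$-flat for large $i$. By Lemma 6.1 and the claim, Theorem 5.1 applies to the doubles.

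Dividing by $\mathbb Z_2$ gives $A_i$-equivariant open embeddings $\tilde U\to Z_i$. Dividing by $A_i$ gives the maps $h_i$. Hölder bounds for equivariant maps pass to quotient metrics, so part 3 follows from Theorem 5.1(b).

**Part 4.** By Theorem 5.1(a), the double of $\tilde U$ is a smooth manifold with a smooth action. The fixed set of $\mathbb Z_2$ is a submanifold. It is nowhere dense and separates locally, so it has codimension one. Hence $\tilde U$ is a smooth $A$-manifold with boundary $B\cap\tilde U$.

Since $\mathbb T^k$ acts freely, $W_U$ is a smooth $C$-manifold with boundary, and $U=W_U/C$. The stabilizer $C_x$ acts linearly on a disc or half-disc $\mathbb D$ about a point over $x$. This action is faithful by Lemma 3.2 and (F2).

By Lemma 3.2, the preimage of $E_i$ in $X_i'$ is identified with $\tilde U/A_i^0=W_U\times\mathbb T_i$. The deck group $C$ acts by
$$c(w,s)=(cw,\ s+\kappa_i(c)),$$
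where $\kappa_i(c)$ is the class of $t$ for any $(t,c)\in A_i$. This action is free, so $\kappa_i$ is injective on each $C_x$ with $x\in U$.

Thus $\sigma_i$ is locally $(\mathbb D\times\mathbb T_i)/C_x\to\mathbb D/C_x$, a Seifert fibration. It is the orbit map of translation in $\mathbb T_i$. The isotropy groups $\kappa_i(C_x)$ are generically trivial, so the action is effective. Its smoothness in the Riemannian case is Theorem 5.1(c). ∎

**Proof of the Corollary.** Take $\alpha=1/2$ and $\varepsilon<1/2$. By Theorem B(2) and $\Theta\le1$, every $C_x$ is trivial and $\Theta>1-\varepsilon$ on $Z$. For small $\varepsilon$, (F1) gives $\Omega=Z$. Theorem A with $U=X$ gives a principal bundle. This applies to a further subsequence of every subsequence, so it holds for all large $i$. ∎

## 7. Proof of Theorem D

We attach Perelman's core at a codimension-two cone singularity. The neck is a slowly varying cone in the manner of Colding–Naber [CN].

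**Lemma 7.1.** Let $g_\tau$, $\tau\in[0,1]$, be a smooth family of metrics on $S^3$ of equal volume, with $\mathrm{Ric}(g_\tau)>2c^2g_\tau$ for some $c>0$. Suppose $g_0$ is round of radius $\rho_0$, with $c\rho_0<\nu$. Then for every $c'<c$, the manifold $\mathbb{CP}^2\setminus D^4$ has a metric with $\mathrm{Ric}>0$ whose boundary is isometric to $g_1$ and has principal curvatures greater than $c'$.

*Proof.* By Moser's theorem we may assume that the volume forms agree. We may also assume that the family is constant near its ends. For small $\mu>0$ put $\gamma=\mu^{3/2}$, and consider
$$dr^2+c^2r^{2-2\gamma}g_{\mu\log r}\quad\text{on }[1,e^{1/\mu}]\times S^3.$$
Here $e^{-\sqrt\mu}\le r^{-\gamma}\le1$. The slices have shape operator
$$S=\frac{1-\gamma}{r}I+\frac{\mu}{2r}g^{-1}\dot g,$$
and the second term is trace-free.

We use $\mathrm{Ric}(\partial_r,\partial_r)=-(\operatorname{tr}S)'-\operatorname{tr}S^2$, the Codazzi equation, and the tangential formula $\mathrm{Ric}=\mathrm{Ric}_{\rm slice}-S'-(\operatorname{tr}S)S$. For unit vectors $e$ tangent to a slice they give
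$$r^2\mathrm{Ric}(\partial_r,\partial_r)=3\gamma(1-\gamma)+O(\mu^2),\qquad r^2\mathrm{Ric}(\partial_r,e)=O(\mu),\qquad r^2\mathrm{Ric}(e,e)\ge c_0-O(\mu).$$
The constant $c_0>0$ comes from the strict inequality $\mathrm{Ric}(g_\tau)>2c^2g_\tau$. Since $\gamma\gg\mu^2$, the Ricci tensor is positive for small $\mu$.

The inner boundary is round of radius $c\rho_0$, with outward principal curvatures $-(1-\gamma)$. The core of (F5), scaled to this radius, has principal curvatures greater than $\nu/(c\rho_0)>1$. So the two can be glued.

Finally rescale so that the outer boundary is $g_1$. Its principal curvatures become $c(1-\gamma)e^{-\sqrt\mu}$, which exceeds $c'$ for small $\mu$. ∎

**The ambient metric.** Fix $\beta\in(0,1)$ with $2\beta<\nu^3$. Let $a\to0$, and put
$$\epsilon=a^3,\qquad\lambda=\beta^{1/\epsilon},\qquad\psi(t)=t(1+t^2/\lambda^2)^{-\epsilon/2}=\beta t(\lambda^2+t^2)^{-\epsilon/2}.$$
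Then $t\psi'/\psi=1-\epsilon t^2/(\lambda^2+t^2)$ lies in $[1-\epsilon,1]$. For $t\ge0$, the derivative $\psi'$ is a product of two positive decreasing functions, so $\psi$ is concave. Both properties pass to $\psi_\tau=(1-\tau)t+\tau\psi$. Hence
$$\bar g_\tau=dx^2+dy^2+dt^2+\psi_\tau(t)^2d\varphi^2$$
is a smooth metric on $\mathbb R^4$ with $\sec\ge0$.

Put $r^2=x^2+y^2+t^2$. The Hessian of $r^2/2$ has eigenvalues $1,1,1$ and $t\psi_\tau'/\psi_\tau$. So the sphere $\{r=a\}$ has principal curvatures $1/a$, $1/a$, and a third in $[(1-\epsilon)/a,1/a]$. By the Gauss equation, its induced metric has $\sec\ge(1-\epsilon)/a^2$.

Its volume $V_\tau=4\pi^2a\int_0^a\psi_\tau\,dt$ is non-increasing in $\tau$. Since $\psi\le\beta t^{1-\epsilon}$, we have $V_1/V_0\le2\beta$ for small $a$.

**The bubble.** Multiply the induced metrics by $a^{-2}(V_1/V_\tau)^{2/3}$. The resulting metrics $g_\tau$ have equal volume and $\sec\ge1-\epsilon$. The metric $g_0$ is round of radius at most $(2\beta)^{1/3}<\nu$.

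Apply Lemma 7.1 with $c=1-\epsilon$ and $c'=1-2\epsilon$, and scale lengths by $a$. We obtain a copy $\mathcal P_a$ of $\mathbb{CP}^2\setminus D^4$ with $\mathrm{Ric}>0$. Its boundary is isometric to the sphere $\{r=a\}$ of $\bar g_1$ and has principal curvatures greater than $(1-2\epsilon)/a$.

By mean curvature comparison, every point of $\mathcal P_a$ is within $2a$ of the boundary. So $\operatorname{diam}\mathcal P_a=O(a)$.

**Gluing.** Fix $\chi\in C_c^\infty(0,4)$ with $\chi(u)=u-1$ near $1$. Put $w=-a^3\chi(r^2/a^2)$. Then $|dw|=O(a^2)$ and $|\nabla^2w|=O(a)$, and $\nabla^2w\le-a\bar g_1$ near $\{r=a\}$. The formula
$$\mathrm{Ric}(e^{2w}\bar g_1)=\mathrm{Ric}(\bar g_1)-2(\nabla^2w-dw\otimes dw)-(\Delta w+2|dw|^2)\bar g_1$$
shows that $e^{2w}\bar g_1$ has $\mathrm{Ric}\ge-O(a)$ everywhere and $\mathrm{Ric}>0$ near $\{r=a\}$.

The metric on this sphere is unchanged. Its principal curvatures are now at most $1/a-2a^2=(1-2\epsilon)/a$. By (F5) we can replace $\{r\le a\}$ by $\mathcal P_a$. The result has $\mathrm{Ric}\ge-O(a)$ and agrees with $\bar g_1$ on $\{r\ge2a\}$.

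**Closing up.** Let $(x,y)$ range over $\mathbb R^2/10a\mathbb Z^2$. Fix a smooth concave function $\psi_*$, equal to $\beta t$ on $[0,2]$, such that $X=(S^2,dt^2+\psi_*^2d\varphi^2)$ is smooth except at $t=0$.

Since $\psi\to\beta t$ smoothly on $[1,2]$, a fixed cutoff joins $\psi$ to $\psi_*$ there with curvature at least $-o(1)$. This gives metrics with $\mathrm{Ric}\ge-o(1)$ on $(\mathbb T^2\times S^2)\#\mathbb{CP}^2$.

The tori and the modified region have diameter $O(a)$, so these manifolds converge to $X$. With normalized volumes they subconverge in the measured sense. The first Betti number drops by $2=4-2$. ∎

## References

* [An] M. Anderson, *Short geodesics and gravitational instantons*, J. Differential Geom. 31 (1990).
* [BNS] E. Bruè, A. Naber, D. Semola, *Boundary regularity and stability for spaces with Ricci bounded below*, Invent. Math. 228 (2022).
* [BWW] B. Botvinnik, M. Walsh, D. Wraith, *Homotopy groups of the observer moduli space of Ricci positive metrics*, arXiv:1712.05937.
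* [CC] J. Cheeger, T. Colding, *On the structure of spaces with Ricci curvature bounded below I*, J. Differential Geom. 46 (1997).
* [CN] T. Colding, A. Naber, *Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications*, arXiv:1108.3244.
* [DG] G. De Philippis, N. Gigli, *Non-collapsed spaces with Ricci curvature bounded from below*, J. Éc. polytech. Math. 5 (2018).
* [FMN] C. Fefferman, S. Mitter, H. Narayanan, *Testing the manifold hypothesis*, J. Amer. Math. Soc. 29 (2016).
* [FY] K. Fukaya, T. Yamaguchi, *The fundamental groups of almost nonnegatively curved manifolds*, Ann. of Math. 136 (1992).
* [Gi] N. Gigli, *The splitting theorem in non-smooth context*, arXiv:1302.5555.
* [GKMS] F. Galaz-García, M. Kell, A. Mondino, G. Sosa, *On quotients of spaces with Ricci curvature bounded below*, J. Funct. Anal. 275 (2018).
* [GS] L. Guijarro, J. Santos-Rodríguez, *On the isometry group of RCD\*(K,N)-spaces*, Manuscripta Math. 158 (2019).
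* [HHWZ] H. Huang, X.-T. Huang, J. Wang, X. Zhu, *Fibrations, the first Betti number, and almost nonnegative Ricci curvature*, arXiv:2605.24380.
* [HP] S. Huang, X. Peng, *Maximal first Betti number drop and collapsing RCD spaces*, arXiv preprint (2026).
* [HW] S. Huang, B. Wang, *Rigidity of the first Betti number via Ricci flow smoothing*.
* [MN] A. Mondino, A. Naber, *Structure theory of metric measure spaces with lower Ricci curvature bounds*, J. Eur. Math. Soc. 21 (2019).
* [Pe] G. Perelman, *Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers*, in Comparison Geometry, MSRI Publ. 30 (1997).
* [PWW] X. Peng, B. Wang, Z. Wang, *Structure of torus fibration under the first Betti number restriction*, arXiv:2605.11552.
* [So] G. Sosa, *The isometry group of an RCD\* space is Lie*, Potential Anal. 49 (2018).
* [SZ] J. Santos-Rodríguez, S. Zamora-Barrera, *On fundamental groups of RCD spaces*, J. Reine Angew. Math. 799 (2023).
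* [W] J. Wang, *Fibrations and nilpotent collapsing structure*, arXiv:2611.23726.
* [ZZ] S. Zamora, X. Zhu, *Topological rigidity of small RCD(K,N) spaces with maximal rank*, arXiv:2406.10189; numbering as cited in [HP].
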